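\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CONGEST}{\mathsf{CONGEST}}
\newcommand{\Tsssp}{T_{\mathsf{SSSP}}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tOm}{\widetilde{\Omega}}
\newcommand{\tTh}{\widetilde{\Theta}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\title{Distributed Replacement Paths:\\ Tight Bounds in Hops, Weights, and Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{replacement paths} problem, we are given a shortest $s$-$t$ path with $h_{st}$ edges in a directed graph, and we must find the $s$-$t$ distance after the removal of each of these edges. Chang, Chen, Dey, Mishra, Nguyen, and Sanchez (2025) proved that the exact, unweighted problem takes $\tTh(n^{2/3}+D)$ rounds in the $\CONGEST$ model. We extend their theorem to every $h_{st}$, to integer weights in $[1,W]$, and to every approximation ratio $1+\epsilon$ with $0\le\epsilon\le1$. The randomized round complexity is
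\[
\tTh\Bigl(\min\{\sqrt{nk},\,n^{2/3}\}+k+D\Bigr),
\qquad\text{where } k=\min\{h_{st},\,1/\epsilon,\,\sqrt{nW}\}.
\]
The lower bound holds for every diameter $D=\Omega(\log n)$. The upper bound holds for every $D$ if $k\ge n^{1/3}$, and for $D=\tO(k)$ otherwise. In particular, $\tO(n^{2/3}+D)$ rounds suffice for exact answers with weights up to $n^{1/3}$, and this threshold is optimal. For constant $\epsilon$, we reduce the problem to polylogarithmically many single-source shortest path computations. This breaks the $n^{2/3}$ barrier for approximation, as asked by Chang et al.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P$ be a shortest path from $s$ to $t$ in a directed graph $G$, and let $h_{st}$ be its number of edges. The \emph{Replacement Paths (RPaths)} problem asks, for each edge of $P$, how far $t$ is from $s$ once that edge fails. We consider it in the $\CONGEST$ model~\cite{Pel00}, where $G$ is also the communication network, with $n$ vertices and undirected diameter $D$.\footnote{The notations $\tO$, $\tOm$, and $\tTh$ hide factors polylogarithmic in $n$.}

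Manoharan and Ramachandran~\cite{MR24a} showed that exact RPaths in weighted directed graphs has complexity $\tTh(n)$. For unweighted directed graphs, Chang, Chen, Dey, Mishra, Nguyen, and Sanchez~\cite{CCD25} obtained the tight bound $\tTh(n^{2/3}+D)$. They also gave an $\tO(n^{2/3}+D)$-round $(1+\epsilon)$-approximation for weighted graphs and constant $\epsilon$, where the known lower bound is $\tOm(\sqrt n+D)$~\cite{MR24a}.

These bounds describe only extreme cases. The lower bound of~\cite{CCD25} needs $h_{st}=\Theta(n^{2/3})$, and the linear lower bound needs both a long path and large weights. Three questions remain, the last of which is posed in~\cite{CCD25}.

\begin{description}
\item[(Q1)] How does the complexity depend on $h_{st}$?
\item[(Q2)] For which weights does the exact $\tO(n^{2/3}+D)$ bound survive, and how does it turn into $\tTh(n)$?
\item[(Q3)] Can an approximation be computed in fewer than $n^{2/3}$ rounds?
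\end{description}

\subsection{Our Contribution}

The three questions have a common answer. Suppose that the weights are integers in $[1,W]$ with $W\le n^{O(1)}$, and that we want a $(1+\epsilon)$-approximation with $0\le\epsilon\le1$. Thus $W=1$ is the unweighted problem and $\epsilon=0$ is the exact problem. With $1/0=\infty$, define
\[
k=\min\{h_{st},\,1/\epsilon,\,\sqrt{nW}\}.
\]
All our algorithms are randomized and succeed with high probability (w.h.p.), that is, with probability $1-n^{-\Omega(1)}$.

\begin{theorem}[Upper bound]\label{thm:large}
$(1+\epsilon)$-RPaths in weighted directed graphs can be solved in $\tO(n^{2/3}+k+D)$ rounds.
\end{theorem}

So the bound of~\cite{CCD25} holds for exact answers if $W\le n^{1/3}$, for exact answers with arbitrary weights if $h_{st}\le n^{2/3}$, and for all instances if $\epsilon\ge n^{-2/3}$.

For small $k$ we go below $n^{2/3}$. Let $\Tsssp$ be the cost of exact single-source shortest paths (SSSP) in directed networks with $\tO(n)$ vertices, diameter $O(D)$, and polynomially bounded nonnegative integer weights. It is known that $\Tsssp=\tO(\sqrt n+D)+n^{2/5+o(1)}D^{2/5}$~\cite{CF23,RHM23}.

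\begin{theorem}[Upper bound for small $k$]\label{thm:small}
If $k\le n^{1/3}$, then $(1+\epsilon)$-RPaths in weighted directed graphs can be solved in $\tO(\sqrt{n(k+D)})$ rounds. If $k$ is polylogarithmic, in particular if $\epsilon>0$ is constant, it can also be solved in $\tO(\Tsssp)$ rounds.
\end{theorem}

Our lower bound also covers the \emph{Second Simple Shortest Path (2-SiSP)} problem, which asks for the minimum of the replacement distances. In its statement, $h_{st}$, $W$, and $D$ are upper bounds that define a class of instances.

\begin{theorem}[Lower bound]\label{thm:lower}
There is a constant $C$ such that the following holds for all $n\ge C$, $1\le h_{st}\le n$, $W\ge1$, $0\le\epsilon\le1$, and $C\log n\le D\le n$. Solving $(1+\epsilon)$-RPaths or $(1+\epsilon)$-2-SiSP with probability at least $2/3$ requires
\[
\Omega\left(\frac{\min\{\sqrt{nk},\,n^{2/3}\}+k}{\log^2 n}+D\right)\text{ rounds.}
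\]
\end{theorem}

\begin{corollary}[Tight bound]\label{cor:tight}
Let $D\ge C\log n$. If $k\ge n^{1/3}$, or $D=\tO(k)$, or $D\ge n^{2/3}$, then both problems have randomized round complexity $\tTh(\min\{\sqrt{nk},n^{2/3}\}+k+D)$.
\end{corollary}

The corollary always includes networks of logarithmic diameter, which is the setting of the $\tOm(n^{2/3})$ bound of~\cite{CCD25}. Table~\ref{tab:main} compares the results there.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & Earlier upper bound & Earlier lower bound & Tight bound (this paper)\\ \hline
Exact, unweighted & $\min\{h\sqrt n,\,n^{2/3}\}$ & $\sqrt n$; $n^{2/3}$ if $h\ge n^{2/3}$ & $\min\{\sqrt{nh},\,n^{2/3}\}$\\ \hline
Exact, weighted & $\min\{h\sqrt n,\,n\}$ & also $n$ for large $h,W$ & $\min\{\sqrt{nh},\,n^{2/3}\}+\min\{h,\sqrt{nW}\}$\\ \hline
Constant $\epsilon$ & $\min\{h\sqrt n,\,n^{2/3}\}$ & $\sqrt n$ & $\sqrt n$\\ \hline
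\end{tabular}
\caption{Directed RPaths for $D=\Theta(\log n)$, up to polylogarithmic factors, with $h=h_{st}$. The earlier bounds are from~\cite{MR24a,CCD25}.}\label{tab:main}
\end{table}

One ingredient may be useful elsewhere.

\begin{theorem}[Exact multi-source distances]\label{thm:multi}
In a directed graph with polynomially bounded nonnegative integer weights, every vertex can learn its exact distance from each of $q$ sources in $\tO(\sqrt{nq}+n^{2/3}+D)$ rounds.
\end{theorem}

For $q\ge n^{1/3}$, this matches the $\tOm(\sqrt{nq}+D)$ lower bound of~\cite{MR24c}. To our knowledge, the bound was previously attained in this range only for unweighted graphs or approximate distances~\cite{MR24b}, and for $q=\tTh(n)$~\cite{BN19}.

\paragraph{Remark.} We do not obtain matching bounds when $k<n^{1/3}$ and $k\ll D\ll n^{2/3}$, except when $k$ is polylogarithmic and $D\le n^{1/4-o(1)}$. Closing this gap, even for $k=1$, would determine the complexity of directed $s$-$t$ reachability in that range; see Section~\ref{sec:open}.

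\subsection{Additional Related Work}

In the centralized setting, Roditty and Zwick~\cite{RZ12} introduced the separation of short and long detours, and Bernstein~\cite{Ber10} computed approximate replacement paths in near-linear time. Our divide and conquer in Section~\ref{sec:sweep} adapts the offline incremental SSSP algorithms of G\'orkiewicz and Karczmarz~\cite{GK25} and of McCauley et al.~\cite{MMN25}.

Our exact distance computations use the smoothing technique of Rozho\v{n}, Haeupler, Martinsson, Grunau, and Zuzic~\cite{RHM23}, together with landmarks~\cite{UY91} and skeleton graphs~\cite{Nan14,FN18}. Handling congested vertices separately is an idea of Huang, Nanongkai, and Saranurak~\cite{HNS17}; congestion control of this kind also appears in recent work on girth~\cite{MR24b,CLM26}. The decomposition in Section~\ref{sec:route} uses the exponential costs of online routing~\cite{AAP93}. It can be seen as a weak form of hop-constrained expander decomposition~\cite{HRG22} that is cheap enough to compute when the hop bound is polynomial.

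\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and tools, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:batch} solves many shortest-path queries at once and proves Theorem~\ref{thm:multi}. Section~\ref{sec:route} speeds this up for paths with few hops. Section~\ref{sec:rp} proves Theorems~\ref{thm:large} and~\ref{thm:small}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We use the following notation.
\begin{itemize}
\item $G=(V,E,w)$ is the input, and $P=(s=v_0,\dots,v_{h_{st}}=t)$ has edges $e_i=(v_i,v_{i+1})$ and weight $|P|$.
\item $R_i$ is the distance from $s$ to $t$ in $G-e_i$, possibly $\infty$.
\item $d_K$ is the distance function of a weighted directed graph $K$, and $K[U]$ is the subgraph induced by $U$.
\item $C$ is a sufficiently large constant. Sampling is independent, and sampling rates are capped at $1$. We treat $n^{1/3}$ and similar parameters as integers.
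\end{itemize}

\begin{definition}[RPaths and 2-SiSP]
In $(1+\epsilon)$-RPaths, each $v_i$ with $i<h_{st}$ must output a value in $[R_i,(1+\epsilon)R_i]$. In $(1+\epsilon)$-2-SiSP, the vertices of $P$ must approximate $\min_iR_i$ in the same sense.
\end{definition}

The second problem reduces to the first in $O(D)$ rounds.

\paragraph{The model.} Adjacent vertices share a bidirectional \emph{link}, which carries $O(\log n)$ bits per synchronous round. Local computation is free. Vertices have unique $O(\log n)$-bit identifiers and know $n$, $W$, $\epsilon$, their incident edges, and which of these edges lie on $P$. They can learn $D$ up to a factor of $2$ by a breadth-first search (BFS).

\begin{lemma}[Known tools]\label{lem:tools}\leavevmode
\begin{enumerate}
\item[(a)] \emph{\cite{Pel00}} Any $M$ messages can be broadcast to all vertices in $O(M+D)$ rounds.
\item[(b)] \emph{\cite{LMR94,Gha15}} Suppose that polynomially many algorithms, with distinct $O(\log n)$-bit names, each run for at most $T$ rounds and together send at most $M$ messages over each link. Using random delays, they can all be run in $\tO(T+M+D)$ rounds w.h.p.
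\item[(c)] \emph{\cite[Lemma 2.5]{CCD25}} In $\tO(\sqrt n+D)$ rounds, each $v_i$ can learn $i$ w.h.p.
\item[(d)] \emph{\cite{MPX13,MPVX15}} There is a constant $C_0$ with the following property. Given positive integer link lengths and $r\ge1$, one can compute in $O(r\log n)$ rounds a random spanning forest of rooted trees, in which every root-to-vertex path has length at most $C_0r\log n$. The vertices of any fixed path of length at most $r$ lie in one tree with probability at least $1/2$.
\end{enumerate}
\end{lemma}

Part (d) is clustering by exponential start times, implemented by one delayed BFS. By (a) and (c), we may assume that all vertices know $h_{st}$ and $k$. We also need the standard rounding technique~\cite{KS97,Nan14}, in a form that allows zero weights.

\begin{lemma}[Hop-bounded search]\label{lem:search}
Let $J$ be a directed graph along the links, with edge weights $c$ and vertex offsets $o$. These are polynomially bounded nonnegative integers, except that offsets may be $\infty$. Let $\beta\ge1$ and $\theta\in(0,1)$. In $\tO(\beta/\theta)$ rounds, each vertex $v$ can compute a value $\hat o(v)\in\mathbb Z\cup\{\infty\}$ such that
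\[
\min_u\{o(u)+d_J(u,v)\}\le\hat o(v),\qquad \hat o(v)\le(1+\theta)(o(u)+c(Q))
\]
for every $u$ and every walk $Q$ from $u$ to $v$ with at most $\beta$ edges. Each vertex makes $O(\log n)$ announcements to its out-neighbors and needs to know only the weights of its incoming edges.
\end{lemma}

\begin{proof}
For each power of two $Z$ from $1$ to $n^{O(1)}$, let $\mu=\theta Z/(2\beta+2)$, and turn each weight or offset $y$ into a delay $\lfloor y/\mu\rfloor+1$. Run a BFS with these delays, applied by the receivers, for $Z/\mu+\beta+1$ rounds. A vertex first reached at time $T$ announces this once and records $\lfloor\mu T\rfloor$. Its output is the smallest record.

Rounding only increases lengths, and true lengths are integers, so the first inequality holds. If $y=o(u)+c(Q)\le Z$, then $v$ records at most $\lfloor y+\theta Z/2\rfloor$. Take $Z$ with $Z/2<y\le Z$, or $Z=1$ if $y=0$.
\end{proof}

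\section{Technical Overview}\label{sec:overview}

\subsection{Upper Bounds}

The algorithm of~\cite{CCD25} finds detours of up to $n^{2/3}$ hops by a pruned BFS. It finds longer ones through $\tO(n^{1/3})$ landmarks, whose mutual distances are broadcast. The BFS takes time proportional to the weight of the detours, so with weights it yields only approximations. The broadcast prevents a smaller hop threshold.

\paragraph{New approach.} We reduce RPaths to $O(\log n)$ \emph{batches} of SSSP queries, in which each vertex takes part in only $\tO(k)$ queries. The point is that the distance to a vertex from a growing prefix of $P$ is monotone, so it changes noticeably only a few times. With $\tO(n/\zeta)$ landmarks, a batch costs $\tO(\zeta+kn/\zeta)$ rounds when $D$ is small. This gives $\tO(\sqrt{nk})$.

For $k>n^{1/3}$, that is too slow, and it cannot be improved for general batches, because $k$-source distances require $\tOm(\sqrt{nk})$ rounds. The costly step is that each landmark sends one message per query through a single broadcast tree. We instead build many shallow forests one after another, each time lengthening the links that were heavily used. Paths through lengthened links are hit by a set of only $\tO(n^{1/3})$ vertices, from which we compute exact distances. All other paths with few hops stay inside clusters, where the forests share the traffic evenly.

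For paths of about $\lambda\ge n^{1/3}$ hops, a forest takes $\tO(\lambda)$ rounds to build, so we can afford $n^{2/3}/\lambda$ of them. Such paths are hit by $\tO(n/\lambda)$ random sources, and this number of forests is just enough to serve those sources in $\tO(n^{2/3})$ rounds.

\subsection{Lower Bound}

The construction of~\cite{CCD25}, within the framework of~\cite{DHK12}, has long paths running in both directions between two players. Each edge of $P$ tests one bit of a set disjointness instance.

\paragraph{New approach.} We let each edge of $P$ test an entire row of a matrix, as in lower bounds for many sources~\cite{MR24c}. The rows are kept apart by ramps of graded length, as in the weighted lower bound of~\cite{MR24a}. The number of rows is limited by $h_{st}$, by the accuracy, and by the number of vertices needed to build the ramps. These are the three terms of $k$.

\section{Batches of Shortest-Path Queries}\label{sec:batch}

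In this section and the next, $H$ is a directed graph on $V$ whose edges run along links and have polynomially bounded nonnegative integer weights.

\begin{definition}[Queries]
A \emph{query} has an $O(\log n)$-bit name, a set $U\subseteq V$, and offsets $g\colon U\to\{0,\dots,n^{O(1)}\}\cup\{\infty\}$. For a graph $K$, write
\[
g^K(v)=\min_{u\in U}\{g(u)+d_K(u,v)\}.
\]
For a subgraph $H'\subseteq H$, an \emph{$H'$-answer} is a function $f\colon U\to\mathbb Z\cup\{\infty\}$ with $g^H\le f\le g^{H'[U]}$ on $U$. A \emph{batch of load $\kappa$} is a set of queries in which each vertex belongs to at most $\kappa$ of the sets $U$. Each vertex knows its own queries and offsets, and must learn its own values of $f$.
\end{definition}

If $U=V$ and $H'=H$, an answer consists of exact distances. In general, an answer may profit from paths that leave $U$, but it does not have to.

We may assume that all offsets are finite. To arrange this, choose $\Lambda=n^{O(1)}$ larger than the maximum finite offset plus $n$ times the maximum weight. Replace infinite offsets by $\Lambda$, and read results that are at least $\Lambda$ as $\infty$.

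\begin{proposition}[General batches]\label{prop:batch}
For $\kappa\le n$, we can compute $H$-answers to a batch of load $\kappa$ in $\tO(\sqrt{n(\kappa+D)})$ rounds. If $\kappa$ is polylogarithmic, we can also do so in $\tO(\Tsssp)$ rounds.
\end{proposition}

\subsection{From Approximate to Exact Distances}

Fix a query and a directed graph $K$ on $U$ with nonnegative integer weights $w_K$. A function $p\colon U\to\mathbb Z$ is \emph{feasible} if $w_K(u,v)+p(u)-p(v)\ge0$ on every edge. Put $d_p(u,v)=d_K(u,v)+p(u)-p(v)$.

Given a feasible $p$ and an integer $\sigma\ge1$, give the edges the costs $c(u,v)=\sigma(w_K(u,v)+p(u)-p(v))$. The resulting distances are $d_c=\sigma d_p$, and the shortest paths are the same as in $K$.

A \emph{window} is a set $S\subseteq U$ with offsets $o\colon S\to\mathbb Z_{\ge0}$. A value at $v\in S$ is \emph{valid} if it is an integer or $\infty$ and is at least $\min_{u\in S}\{o(u)+d_c(u,v)\}$. A pair $(u,v)$ at finite distance is \emph{enclosed} if all shortest walks from $u$ to $v$ in $K$ stay in $S$. To \emph{solve} the window with accuracy $\eta$ is to compute valid values $\hat o$ such that
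\begin{equation}\label{eq:window}
\hat o(v)\le(1+\eta)(o(u)+d_c(u,v))\quad\text{for every enclosed pair }(u,v).
\end{equation}

The next lemma is a variant of the reduction in~\cite{RHM23}. We give a proof because we need two extra features: only enclosed pairs require accuracy, and the solver may use paths that leave the window.

\begin{lemma}[Smoothing]\label{lem:smooth}
The function $g^K$ can be computed in $O(\log^2n)$ steps. Each step uses one pair $(p,\sigma)$ and solves a family of windows with accuracy $\eta=\Theta(1/\log n)$. In each step, each vertex lies in at most three windows. All other work is local, and all numbers are polynomially bounded.
\end{lemma}

\begin{proof}
We have $0\le g\le\Lambda$. We maintain a feasible $p$ with $0\le p\le g$, starting from $p=0$. Any such $p$ satisfies $p\le g^K$. We show how to halve the error $r=g^K-p$ at every vertex in $O(\log n)$ steps. After $O(\log\Lambda)$ repetitions, $p=g^K$.

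Choose $N=\Theta(\log n)$ with $2^{N-1}\ge N\Lambda$, and put $\delta_j=2^{N-1-j}$ and $\eta=1/(12N)$. We compute integer functions $F_0=N(g-p),F_1,\dots,F_N$ such that, for all $u,v\in U$,
\begin{equation}\label{eq:smooth}
Nr\le F_j\le F_0,\qquad F_j(v)\le F_j(u)+(N+j)\,d_p(u,v)+\delta_j.
\end{equation}
This holds for $j=0$ because $0\le F_0\le\delta_0$.

\emph{One step.} Given $F_j$ with $j<N$, let $\sigma=N+j+1$, $\delta=\delta_j$, and $B=2N\delta$. Define
\[
F^*(v)=\min_u\{F_j(u)+\sigma d_p(u,v)\}.
\]
For each integer $a$, form the window $S_a=\{y: aB\le F_j(y)<(a+3)B\}$ with offsets $F_j-aB$, and let $\hat o_a$ be its solution. Let $F_{j+1}(v)$ be the minimum of $F_j(v)$ and the values $aB+\hat o_a(v)$ over the windows containing $v$. We claim that
\begin{equation}\label{eq:env}
F^*\le F_{j+1}\le F^*+\delta/2.
\end{equation}
The first inequality follows from validity. For the second, let $u$ attain $F^*(v)$. Then
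\[
F_j(u)+\sigma d_p(u,v)\le F_j(v)\le F_j(u)+(\sigma-1)d_p(u,v)+\delta,
\]
so $d_p(u,v)\le\delta$. For $y$ on a shortest walk from $u$ to $v$, applying~\eqref{eq:smooth} to $(u,y)$ and $(y,v)$ gives
\[
F_j(u)-B\le F_j(v)-\sigma\delta\le F_j(y)\le F_j(u)+\sigma\delta\le F_j(u)+B.
\]
Hence $(u,v)$ is enclosed in $S_a$ for $a=\lfloor F_j(u)/B\rfloor-1$. In that window, $o(u)+d_c(u,v)=F^*(v)-aB<3B$. The additive error in~\eqref{eq:window} is therefore at most $3B\eta=\delta/2$, which proves~\eqref{eq:env}.

By the triangle inequality, $F^*(v)\le F^*(u)+\sigma d_p(u,v)$ for all $u,v$. Also $F^*\ge Nr$, because $\sigma\ge N$ and $r(v)\le r(u)+d_p(u,v)$. So~\eqref{eq:env} gives~\eqref{eq:smooth} for $j+1$.

\emph{Updating $p$.} Since $\delta_N=1/2$, integrality gives $F_N(v)\le F_N(u)+2Nd_p(u,v)$. Thus $p'=p+\lceil F_N/(2N)\rceil$ is feasible. It satisfies $p'\le p+\lceil(g-p)/2\rceil\le g$ and $p'\ge p+r/2$, as required.
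\end{proof}

\subsection{Landmarks}

Fix a batch of load $\kappa$ and a parameter $\zeta=O(n)$. For each query and each pair at finite distance in $H[U]$, fix a simple shortest path in $H[U]$, which we call \emph{canonical}. Then sample a set $L$ of \emph{landmarks} at rate $C\log n/\zeta$. W.h.p., $|L|=\tO(n/\zeta)$, and any $\zeta$ consecutive vertices of a canonical path include a landmark.

We use two choices of $K$. One is $H[U]$. The other is $H[U]^+$, which adds a \emph{shortcut} $(l,l')$ of weight $d_H(l,l')$ for all $l,l'\in L\cap U$ at finite distance. In both cases $d_H\le d_K\le d_{H[U]}$, so $g^K$ is an $H$-answer.

Let $\theta=\eta/15$. In a \emph{landmark step}, for every current window $S$ of every query, the landmarks in $S$ hold valid values $o_1$. They must compute valid values $o_2$ such that
\begin{equation}\label{eq:land}
o_2(l')\le(1+\theta)^2(o_1(l)+d_c(l,l'))\quad\text{for every enclosed pair of landmarks }(l,l').
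\end{equation}

\begin{lemma}[Landmark steps suffice]\label{lem:land}
For either choice of $K$, we can compute $g^K$ for all queries using $O(\log^2n)$ landmark steps and $\tO(\zeta+\kappa+D)$ further rounds.
\end{lemma}

\begin{proof}
Consider $u,v$ at finite distance in $K$. We claim that they are joined by a shortest walk of one of two types:
\begin{enumerate}
\item[(i)] it consists of at most $\zeta$ edges of $H[U]$; or
\item[(ii)] it begins with at most $\zeta$ edges of $H[U]$ leading to a landmark $l$, and ends with at most $\zeta$ edges of $H[U]$ leading from a landmark $l'$, with $l$ no later than $l'$.
\end{enumerate}
Take any shortest path. If it has no shortcut, replace it by the canonical path. Otherwise, replace the part before its first shortcut and the part after its last shortcut by canonical paths. Unless the result has type (i), its first and last landmarks show that it has type (ii).

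Run Lemma~\ref{lem:smooth} for all queries in lockstep. In each step, neighbors exchange their potentials and window names in $O(\kappa)$ rounds. To solve a window, first run Lemma~\ref{lem:search} in $H[S]$ with costs $c$, offsets $o$, and $\beta=\zeta$, obtaining $o_1$. Next perform the landmark step. Finally run the search again, with offsets $\min\{o,o_2\}$ at landmarks and $o$ elsewhere.

All values are valid by the triangle inequality. For an enclosed pair, the walk above stays in $S$. In type (i), the last search alone gives~\eqref{eq:window}. In type (ii), the pair $(l,l')$ is also enclosed, and the three stages together lose a factor of at most $(1+\theta)^4\le1+\eta$. The searches send $\tO(\kappa)$ messages per link, so Lemma~\ref{lem:tools}(b) gives the running time.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:batch}]
Take $K=H[U]$ and $\zeta=\sqrt{n(\kappa+D)}$. We implement the landmark step. For each window $S$ and each $l\in L\cap S$, run a $\zeta$-hop search from $l$ in $H[S]$. This takes $\tO(\zeta+\kappa|L|+D)$ rounds in total. The results define a \emph{skeleton} on $L\cap S$, in which each landmark knows the weights of its incoming edges.

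The canonical path of an enclosed pair $(l,l')$ lies in $S$ and splits at landmarks into pieces of at most $\zeta$ edges. So the skeleton has a path from $l$ to $l'$ with fewer than $|L|$ edges and weight at most $(1+\theta)d_c(l,l')$. Running Lemma~\ref{lem:search} on the skeleton, with offsets $o_1$ and $\beta=|L|$, therefore gives~\eqref{eq:land}.

We simulate all skeleton searches in lockstep by broadcasting every announcement. There are $\tO(|L|)$ simulated rounds and $\tO(\kappa|L|)$ announcements. This costs $\tO((\kappa+D)|L|)=\tO(\zeta)$ rounds and proves the first bound.

For the second bound, take a disjoint copy of $H[U]$ for each query. Add a copy of a BFS tree of the network, directed away from its root with zero weights. Join the tree copy of each $v$ to its query copies by edges weighted with the offsets. One SSSP computation from the root answers all queries. This graph has at most $(\kappa+1)n$ vertices and diameter $O(D)$, and each of its rounds can be simulated in $O(\kappa)$ rounds.
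\end{proof}

\subsection{Exact Distances From Many Sources}

Different queries use different potentials, so their skeletons differ. When $U=V$, however, all skeletons estimate the same underlying distances, and it is enough to broadcast the best estimate.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Use one query per source, with $U=V$, offset $0$ at the source, and offset $\infty$ elsewhere. Take $K=H$ and $\zeta=\max\{\sqrt{nq},n^{2/3}\}$.

In a landmark step, for each query, run a $\zeta$-hop search from each landmark in all of $H$, with that query's costs $c$. If $l'$ obtains the value $y$ from $l$, then
\[
\lfloor y/\sigma\rfloor-p(l)+p(l')\ge d_H(l,l').
\]
Let $\tilde d(l,l')$ be the minimum of the left side over all $q$ queries. Broadcast the $|L|^2$ numbers $\tilde d(l,l')$ and the $O(q|L|)$ values of $p$ and $o_1$ held by landmarks.

For each query, every vertex can now compute $\tilde c(l,l')=\sigma(\tilde d(l,l')+p(l)-p(l'))$. This number is at least $d_c(l,l')$. It is also at most the value $y$ found by that query's own search. Hence it is at most $(1+\theta)d_c(l,l')$ whenever some shortest path from $l$ to $l'$ has at most $\zeta$ edges. Splitting canonical paths at landmarks shows that distances in the complete graph $(L,\tilde c)$ lie between $d_c$ and $(1+\theta)d_c$. So~\eqref{eq:land} can be met by local computation.

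The step takes $\tO(\zeta+q|L|+|L|^2+D)=\tO(\zeta+D)$ rounds, and Lemma~\ref{lem:land} completes the proof.
\end{proof}

\section{Faster Batches for Paths With Few Hops}\label{sec:route}

This section proves the following result.

\begin{proposition}[Route or cut]\label{prop:route}
Let $n^{1/3}\le\lambda\le n^{2/3}$. In $\tO(n^{2/3})$ rounds, we can compute a set $X$ of $\tO(n^{1/3})$ vertices and $O(\log n)$ partitions of $V$, which depend only on the network and the random choices. Let $H_j$ be obtained from $H$ by deleting the edges between different parts of the $j$th partition. W.h.p., the following hold.
\begin{enumerate}
\item[(a)] Any fixed simple path in $H$ with at most $\lambda$ edges meets $X$ or is contained in some $H_j$.
\item[(b)] For each $j$, we can compute $H_j$-answers to any batch of load $\kappa$ in $\tO(\kappa\lambda/n^{1/3}+n^{2/3}+D)$ rounds.
\end{enumerate}
\end{proposition}

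\subsection{Building the Forests}

Put
\[
b=\lceil n^{2/3}/\lambda\rceil,\qquad r=3\lambda,\qquad r'=2C_0r\log n,\qquad \Gamma=C_0r'\log n=\tO(\lambda).
\]
Each link $e$ has a value $z_e$, initially $1$, and its length is $\lceil z_e\rceil$. We perform $b$ \emph{groups} of $C\log n$ iterations each. One iteration consists of two steps.
\begin{enumerate}
\item Compute a forest $T$ by Lemma~\ref{lem:tools}(d), with parameter $r'$ and the current lengths.
\item Let $n_T(e)$ be the number of vertices whose path to their root uses $e$; it is $0$ for links outside $T$. Compute these numbers by convergecast, and multiply each $z_e$ by $1+n_T(e)/n$.
\end{enumerate}
We call these the \emph{routing forests}. Afterwards, with the final lengths, compute $C\log n$ further forests with parameter $r$. The vertex sets of their trees are the \emph{clusters}, and they form the partitions in Proposition~\ref{prop:route}. Finally, sample each link with probability $C(z_e-1)\log n/\lambda$, and let $X$ be the set of endpoints of sampled links.

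Each forest has depth at most $\Gamma$ and costs $O(\Gamma)$ rounds. No global synchronization is needed, so the total is $\tO(b\lambda)=\tO(n^{2/3})$ rounds.

\begin{lemma}[Properties of the routing forests]\label{lem:forests}\leavevmode
\begin{enumerate}
\item[(i)] At the end, $\sum_e(z_e-1)=\tO(n^{2/3})$.
\item[(ii)] For every link $e$, we have $\sum_Tn_T(e)\le n\log_2(2\Gamma)$, where $T$ ranges over all routing forests.
\item[(iii)] W.h.p., for every group and any two vertices in a common cluster, some forest of that group has both vertices in one tree.
\end{enumerate}
\end{lemma}

\begin{proof}
One iteration increases $\sum_ez_e$ by $\frac1n\sum_ez_en_T(e)$. This is at most the average length of a path to a root, hence at most $\Gamma$. There are $Cb\log n$ iterations, which proves (i).

A link can enter a forest only if $z_e\le\Gamma$, and then $z_e$ at most doubles. So $z_e\le2\Gamma$ always. Since $1+x\ge2^x$ on $[0,1]$, the final $z_e$ is at least $2^{\sum_Tn_T(e)/n}$. This proves (ii).

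Fix two vertices and a group. In an iteration where their current distance is at most $r'$, they are separated with conditional probability at most $1/2$. The probability that they are this close and yet separated in all iterations of the group is at most $2^{-C\log n}$. Take a union bound over pairs and groups. Two vertices of a cluster have final distance at most $r'$, and lengths never decrease, so they were this close in every iteration. This proves (iii).
\end{proof}

\subsection{Spreading the Landmark Traffic}

\begin{proof}[Proof of Proposition~\ref{prop:route}]
By Lemma~\ref{lem:forests}(i) and a Chernoff bound, $|X|=\tO(n^{2/3}/\lambda)=\tO(n^{1/3})$.

\emph{Part (a).} Let $Q$ be the path. If $\sum_{e\in Q}(z_e-1)\ge\lambda$, then one of its links is sampled w.h.p. Otherwise its final length is at most $\sum_{e\in Q}(z_e+1)\le3\lambda=r$. Then each partition keeps it in one cluster with probability at least $1/2$, independently.

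\emph{Part (b).} Split each query into its intersections with the clusters of the $j$th partition. The load does not change, and $H$-answers to the pieces form an $H_j$-answer to the original query. So assume that each $U$ lies in one cluster.

Take $\zeta=n^{2/3}$, fresh landmarks, and $K=H[U]^+$. Compute all distances $d_H(l,l')$ between landmarks by Theorem~\ref{thm:multi}, and broadcast them. This takes $\tO(n^{2/3}+D)$ rounds. By Lemma~\ref{lem:land}, it remains to implement a landmark step.

Assign each query to a uniformly random group, by applying a $\Theta(\log n)$-wise independent hash function to its name. The seed is broadcast. For each window $S$ of the query and each forest of its group, every landmark $l\in S$ sends its identifier, the window name, $o_1(l)$, and $p(l)$ to the root of its tree. The root returns to each sender $l'$ the value
\[
\min_l\bigl\{o_1(l)+\sigma\bigl(d_H(l,l')+p(l)-p(l')\bigr)\bigr\},
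\]
where $l$ ranges over the senders to this root for the same window. Let $o_2(l')$ be the smallest reply. Since $d_K(l,l')=d_H(l,l')$, each expression in the minimum equals $o_1(l)+d_c(l,l')$. So the replies are valid, and Lemma~\ref{lem:forests}(iii) gives~\eqref{eq:land}.

We bound the traffic on a link $e$. The landmarks are independent of the forests, so w.h.p.\ at most $O(\log n)\cdot(1+n_T(e)/\zeta)$ of them lie below $e$ in $T$. By Lemma~\ref{lem:forests}(ii), these counts sum to $\tO(b+n/\zeta)=\tO(n^{1/3})$ over all routing forests. Each landmark is in at most $3\kappa$ windows, and each window uses a given forest with probability $1/b$. The expected number of messages on $e$ is thus
\[
\tO(\kappa n^{1/3}/b)=\tO(\kappa\lambda/n^{1/3}).
\]
A single query contributes at most $\tO(|L|)=\tO(n^{1/3})$ messages. By the Chernoff bound for bounded variables with limited independence~\cite{SSS95}, the total is $\tO(\kappa\lambda/n^{1/3}+n^{1/3})$ w.h.p. Each message travels at most $\Gamma$ hops, and replies retrace the same paths. Lemma~\ref{lem:tools}(b) now gives the stated time.
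\end{proof}

\section{Replacement Paths}\label{sec:rp}

\subsection{The Residual Graph}

Let $\phi(v)=d_G(s,v)$, which can be computed by a single query. Ignore all edges incident to vertices with $\phi(v)=\infty$; their links remain available. The \emph{reduced weight} of an edge $(u,v)$ is $w(u,v)+\phi(u)-\phi(v)\ge0$. It is zero on $P$.

From now on, $H$ consists of the edges outside $P$ with their reduced weights, together with a zero-weight edge $(v_{i+1},v_i)$ for each $i$. Of two parallel edges we keep the lighter one. This is the residual graph familiar from Suurballe's algorithm~\cite{Suu74}. Put
\[
\rho_i=d_H(v_i,v_{i+1}).
\]
A \emph{detour for $e_i$} is a path in $G-e_i$ from some $v_a$ to some $v_b$, with $a\le i<b$, that has no internal vertex on $P$.

\begin{lemma}[Excess lengths]\label{lem:residual}
Every $s$-$t$ path in $G-e_i$, and every $v_i$-$v_{i+1}$ path in $H$, contains a detour for $e_i$. Both $R_i-|P|$ and $\rho_i$ equal the minimum reduced weight of a detour for $e_i$.
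\end{lemma}

\begin{proof}
On either kind of path, let $v_b$ be the first vertex of $P$ with $b>i$, and let $v_a$ be the last vertex of $P$ before it. The subpath between them is a detour, since $e_i$ is absent and the added edges of $H$ lead to smaller indices. Conversely, a detour extends to either kind of path by edges of reduced weight zero. Finally, the reduced weight of an $s$-$t$ path is its weight minus $|P|$.
\end{proof}

It therefore suffices to approximate each $\rho_i$ and add $|P|$.

\subsection{Handling All Edges of the Path at Once}\label{sec:sweep}

\begin{lemma}[Divide and conquer]\label{lem:sweep}
Let $H'\subseteq H$. Using $H'$-answers to $O(\log n)$ batches of load $\tO(k)$, and $\tO(k)$ further rounds, each $v_i$ can compute $x_i\in\mathbb Z\cup\{\infty\}$ with
\[
\rho_i\le x_i\le\Bigl(1+\frac1{2k}\Bigr)d_{H'}(v_i,v_{i+1}).
\]
If $k=h_{st}$, the factor $1+1/(2k)$ can be replaced by $1$.
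\end{lemma}

\begin{proof}
If $k=h_{st}$, use one query for each $i$, with $U=V$ and source $v_i$. Then $v_{i+1}$ sends its value to $v_i$.

Otherwise, let $m=\lceil\log_2(h_{st}+1)\rceil$ and $\gamma=1+1/(4km)$, so that $\gamma^m\le1+1/(2k)$. For $-1\le i\le2^m-1$, let $A_i=\{v_a:a\le i\}$, and put
\[
\delta_i(v)=d_H(A_i,v),\qquad\delta'_i(v)=d_{H'}(A_i,v).
\]
Both are nonincreasing in $i$. Since $v_i$ reaches all of $A_i$ at zero cost in $H$, we have $\delta_i(v_{i+1})=\rho_i$ for $i<h_{st}$.

Each vertex $v$ builds a table of values $f_i(v)$. Start with $f_{-1}=\infty$ and $f_{2^m-1}=0$. In each of $m$ levels, we fill in the midpoint $i$ of every pair $a<a'$ of consecutive filled indices. We maintain three invariants after $j$ levels:
\begin{itemize}
\item the filled values at each vertex are nonincreasing in the index;
\item $f_i\le\gamma^j\delta'_i$ for every filled $i$;
\item $f_i\ge\delta_i$ for every filled $i<2^m-1$.
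\end{itemize}

\emph{Filling a midpoint.} Let $U=\{v:f_a(v)>\gamma f_{a'}(v)\}$. For $v\notin U$, set $f_i(v)=f_a(v)$. For $v\in U$, set $g(v)=0$ if $v\in A_i$, and otherwise
\[
g(v)=\min\{f_a(u)+w_H(u,v):(u,v)\in H,\ u\notin U\}.
\]
Let $\hat f$ be an $H'$-answer to this query, and set $f_i=\max\{f_{a'},\min\{f_a,\hat f\}\}$ on $U$.

\emph{Invariants.} Monotonicity holds by construction. We have $f_a\ge\delta_a\ge\delta_i$, so $g\ge\delta_i$ and $\hat f\ge g^H\ge\delta_i$. Hence $f_i\ge\delta_i$.

For the upper bound at level $j+1$, note that $f_{a'}\le\gamma^j\delta'_{a'}\le\gamma^j\delta'_i$. Thus every $u\notin U$ satisfies $f_a(u)\le\gamma^{j+1}\delta'_i(u)$. For $v\in U$ with $\delta'_i(v)<\infty$, take a shortest path in $H'$ from $A_i$ to $v$. If it stays in $U$, then $\hat f(v)\le\delta'_i(v)$. Otherwise, let $u$ be its last vertex outside $U$. Then
\[
\hat f(v)\le f_a(u)+\delta'_i(v)-\delta'_i(u)\le\gamma^{j+1}\delta'_i(v).
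\]
This proves the invariants. At the end, take $x_i=f_i(v_{i+1})$.

\emph{Load.} By our convention on infinite offsets, each level raises the largest finite value by at most an additive $n^{O(1)}$. A nonincreasing sequence in $\{0,\dots,n^{O(1)}\}\cup\{\infty\}$ drops by a factor greater than $\gamma$ at most $O(\log n/\log\gamma)=\tO(k)$ times. So the queries of one level form a batch of load $\tO(k)$. To compute its offsets, each vertex asks each in-neighbor for two table entries per query, which takes $\tO(k)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Since $k\le n^{1/3}<\sqrt{nW}$, we have $k=h_{st}$ or $k=1/\epsilon$. Compute $\phi$, and apply Lemma~\ref{lem:sweep} with $H'=H$, answering all queries by Proposition~\ref{prop:batch}. Each $v_i$ outputs $|P|+x_i$, which is correct by Lemma~\ref{lem:residual}.
\end{proof}

\subsection{Combining the Hop Scales}

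For each $i$ with $\rho_i<\infty$, fix a simple shortest path $Q_i$ from $v_i$ to $v_{i+1}$ in $H$.

\begin{lemma}[Paths through a small set]\label{lem:through}
Given a set $Y$ of $\tO(n^{1/3})$ vertices, in $\tO(n^{2/3}+D)$ rounds each $v_i$ can compute an upper bound on $\rho_i$ that is exact if $Q_i$ meets $Y$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:multi} to $H$ and to its reverse, with sources $Y$. After receiving $|Y|$ values from $v_{i+1}$, the vertex $v_i$ computes $\min_{y\in Y}\{d_H(v_i,y)+d_H(y,v_{i+1})\}$.
\end{proof}

\begin{lemma}[Paths with many hops]\label{lem:many}
Let $1\le\tau\le n^{1/3}$. In $\tO(n/\tau+n^{2/3}+D)$ rounds, each $v_i$ can compute an upper bound on $\rho_i$ that is exact if $Q_i$ has at least $\tau$ edges.
\end{lemma}

\begin{proof}
Paths with at least $n^{2/3}$ edges are handled by Lemma~\ref{lem:through}, with $Y$ sampled at rate $C\log n/n^{2/3}$. Cover the remaining hop counts by $O(\log n)$ intervals $[\lambda',\lambda]$. The first is $[\tau,n^{1/3}]$, and the others satisfy $n^{1/3}\le\lambda'<\lambda\le\min\{2\lambda',n^{2/3}\}$.

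For each interval, apply Proposition~\ref{prop:route} with parameter $\lambda$, and apply Lemma~\ref{lem:through} to $X$. Sample a set $Y$ at rate $C\log n/\lambda'$ and broadcast it. For each $y\in Y$, form the query with $U=V$ and source $y$. For every $j$, compute $H_j$-answers to these queries, and do the same in the reverse graph. After hearing from $v_{i+1}$, the vertex $v_i$ adds its estimate of $d_H(v_i,y)$ to the estimate of $d_H(y,v_{i+1})$ and minimizes over $y$ and $j$.

Every such sum is at least $\rho_i$. Suppose that the hop count of $Q_i$ lies in the interval and that $Q_i$ misses $X$. W.h.p., $Q_i$ lies in some $H_j$ and contains some $y\in Y$. The corresponding sum is then exactly $\rho_i$.

The load is $\tO(n/\lambda')$, so the interval costs $\tO((\lambda/\lambda')\,n^{2/3}+D)$ rounds. This is $\tO(n/\tau+D)$ for the first interval and $\tO(n^{2/3}+D)$ for each other one.
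\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Compute $\phi$ by Theorem~\ref{thm:multi}, and let $\tau=\min\{n^{1/3},n/k\}$. Since $k\le h_{st}<n$, we have $\tau\ge1$. Perform the following steps.
\begin{enumerate}
\item Run Lemma~\ref{lem:many} with parameter $\tau$.
\item Apply Proposition~\ref{prop:route} with $\lambda=n^{1/3}$, and apply Lemma~\ref{lem:through} to $X$.
\item For each $j$, run Lemma~\ref{lem:sweep} with $H'=H_j$, answering its batches by Proposition~\ref{prop:route}(b).
\end{enumerate}
Each step takes $\tO(n^{2/3}+k+D)$ rounds. Let $x_i$ be the smallest estimate obtained by $v_i$, and output $|P|+x_i$. Always $x_i\ge\rho_i$.

Suppose that $\rho_i<\infty$. If $Q_i$ has at least $\tau$ edges or meets $X$, then $x_i=\rho_i$. Otherwise $Q_i$ lies in some $H_j$, so $d_{H_j}(v_i,v_{i+1})=\rho_i$. There are three cases.
\begin{itemize}
\item If $k=h_{st}$, Step 3 is exact.
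\item If $k=1/\epsilon$, Step 3 gives $x_i\le(1+\epsilon)\rho_i$.
\item If $k=\sqrt{nW}$, note that $Q_i$ contains a detour with fewer than $\tau$ edges. Its reduced weight is at most its weight, so $\rho_i\le\tau W\le nW/k=k$. Step 3 gives $x_i\le\rho_i+1/2$, and integrality gives $x_i=\rho_i$.
\end{itemize}
In each case the output is correct by Lemma~\ref{lem:residual}.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We reduce from set disjointness. Alice and Bob hold matrices $x,y\in\{0,1\}^{m\times q}$ and must decide whether they \emph{intersect}, that is, whether $x_{ij}=y_{ij}=1$ for some $i,j$. With public randomness and error at most $1/3$, this requires $\Omega(mq)$ bits of communication~\cite{Raz92}.

\subsection{The Construction}

The graph has two further positive integer parameters, $\ell$ and $\Delta$. A \emph{ramp} of integer weight $\omega$ is a directed path with $\lceil\omega/W\rceil$ edges, of weights in $[1,W]$ that sum to $\omega$. All edges outside ramps have weight $1$.
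\begin{enumerate}
\item Create the path $P=(v_0,\dots,v_m)$.
\item For $j\in[q]$, create a forward track $c_{j,0}\to c_{j,1}\to\dots\to c_{j,\ell}$. For $i\in[m]$, create a return track $b_{i,\ell}\to\dots\to b_{i,0}$.
\item For $i\in[m]$, add a ramp of weight $(m+1-i)(\Delta+1)$ from $v_{i-1}$ to a new vertex $a_i$. Add a ramp of weight $i(\Delta+1)$ from $b_{i,0}$ to $v_i$.
\item Add the edge $(a_i,c_{j,0})$ if $x_{ij}=1$, and the edge $(c_{j,\ell},b_{i,\ell})$ if $y_{ij}=1$.
\item Put $c_{j,z}$ and $b_{i,z}$ in \emph{column} $z$, and put all other vertices in column $0$. Pad column $0$ with new vertices so that the final graph has exactly $n$ vertices.
\item Add vertices $u_0,\dots,u_\ell$, with $u_z$ in column $z$. Connect them as a balanced binary search tree, directed away from its root. Add an edge from $u_z$ to every other vertex of column $z$.
\end{enumerate}
The diameter is $O(\log n)$, and no $u_z$ is reachable from $s$. Without the padding, the number of vertices is
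\begin{equation}\label{eq:size}
O\bigl((q+m)\ell+m^2\Delta/W\bigr).
\end{equation}
Put $Z=(m+1)(\Delta+2)+2\ell$.

\begin{lemma}[Replacement distances]\label{lem:gap}
$P$ is a shortest path. If $x$ and $y$ intersect, then $\min_iR_i=Z$. Otherwise $\min_iR_i\ge Z+\Delta$, and $\min_iR_i=\infty$ if $m=1$.
\end{lemma}

\begin{proof}
To leave $P$ and return to it, a path must go from some $v_{i-1}$ through $a_i$, a forward track $j$, and a return track $i'$, ending at $v_{i'}$. This requires $x_{ij}=y_{i'j}=1$. Such a path advances along $P$ only if $i\le i'$, and then its weight exceeds $m$. So $P$ is shortest. The $s$-$t$ path with this detour has weight
\[
(i-1)+(m+1-i+i')(\Delta+1)+2\ell+2+(m-i')=Z+(i'-i)\Delta.
\]
By Lemma~\ref{lem:residual}, paths with one such detour attain all finite replacement distances. A detour with $i=i'$ exists exactly when $x$ and $y$ intersect.
\end{proof}

If $m=1$ or $\epsilon Z<\Delta$, the outputs of either problem therefore decide disjointness. All these outputs are in column $0$.

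\subsection{Simulation}

The next lemma is the argument of~\cite{DHK12}, written for our graph.

\begin{lemma}[Simulation]\label{lem:sim}
Given a $T$-round algorithm, Alice can learn the outputs in column $0$ using $O(T(q+m)\log n)$ bits of communication. If $T<\ell/2$, then $O(T\log^2n)$ bits suffice.
\end{lemma}

\begin{proof}
The input $x$ affects only column $0$, and $y$ affects only column $\ell$. Take all random bits to be public. For the first bound, Alice simulates column $0$ and Bob simulates the rest. They exchange the messages on the $O(q+m+\log n)$ links leaving column $0$. In fact only $O(1)$ of these are tree links, so there are $O(q+m)$ in all.

For the second bound, we maintain that after round $\tau$, Alice knows the states in columns at most $\ell-1-\tau$, and Bob knows the states in columns at least $\tau+1$. This holds for $\tau=0$.

To advance one round, Alice lacks only the messages from columns at least $\ell-\tau$ to columns at most $\ell-2-\tau$. These skip a column, so they use tree links. At most one tree link per depth crosses a given gap between consecutive columns, so there are $O(\log n)$ such messages. Bob knows them, since $\ell-\tau\ge\tau+1$, and sends them. Bob advances symmetrically. After round $T$, Alice still knows column $0$.
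\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c>8$ be a sufficiently large constant, and let $n$ be large in terms of $c$. We prove the three terms separately.

\paragraph{The term $\min\{\sqrt{nk},n^{2/3}\}$.} Set
\[
m=\max\bigl\{1,\lfloor\min\{k,n^{1/3}\}/c\rfloor\bigr\},\quad
q=\lfloor\sqrt{n/m}\rfloor,\quad
\ell=\lfloor\sqrt{nm}/c\rfloor,\quad
\Delta=\lceil\ell/m\rceil.
\]
Then $m\le h_{st}$, $m\le q$, and $m\le\ell$. The count~\eqref{eq:size} is $O(q\ell)=O(n/c)$, so the graph fits in $n$ vertices. Also $Z\le8m\Delta$. If $m\ge2$, then $\epsilon m\le1/c$, so $\epsilon Z<\Delta$.

By Lemmas~\ref{lem:gap} and~\ref{lem:sim}, a $T$-round algorithm has either $T\ge\ell/2$ or $T\log^2n=\Omega(mq)$. In both cases $T=\Omega(\sqrt{nm}/\log^2n)$, as required.

\paragraph{The term $k$.} We may assume that $k\ge n^{2/3}$, since otherwise the first term dominates. Set $m=q=\lfloor k/c\rfloor$ and $\ell=\Delta=1$. Since $k\le n$ and $k^2\le nW$, the count~\eqref{eq:size} is $O(n/c)$. Again $m\le h_{st}$ and $\epsilon Z\le8\epsilon m<\Delta$. The first bound of Lemma~\ref{lem:sim} gives $Tm\log n=\Omega(m^2)$, so $T=\Omega(k/\log n)$.

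\paragraph{The term $D$.} Let $P$ be the single edge $(s,t)$, and add a second $s$-$t$ path with $\lfloor D/2\rfloor$ edges. Pad the graph with leaves attached to $s$. Reversing the middle edge of the second path changes the answer from finite to infinite. That edge is at distance $\Omega(D)$ from both $s$ and $t$.
\end{proof}

Corollary~\ref{cor:tight} follows from Theorem~\ref{thm:lower}, using Theorem~\ref{thm:large} when $k\ge n^{1/3}$ or $D\ge n^{2/3}$, and Theorem~\ref{thm:small} in the remaining case.

\section{Conclusions and Open Problems}\label{sec:open}

The hop count, the accuracy, and the weights enter the complexity of directed RPaths through the single parameter $k$. On networks of small diameter, the complexity grows as $\sqrt{nk}$ up to $k=n^{1/3}$, stays at $n^{2/3}$ up to $k=n^{2/3}$, and then grows as $k$. The following questions remain.

\begin{description}
\item[Intermediate diameters:] Does the bound $\tO(\sqrt{nk}+D)$ hold for all $D$ when $k<n^{1/3}$? For $k=1$, this would solve directed reachability in $\tO(\sqrt n+D)$ rounds, which to our knowledge is open. Indeed, to test whether $a$ reaches $b$, let $a$ simulate new vertices $s,t$ with edges $(s,t)$ and $(s,a)$. Add a directed path of new vertices from $b$ to $t$, simulated along a BFS tree. Then $R_0<\infty$ exactly when $a$ reaches $b$. Using the hopsets of~\cite{CFR21} for the skeleton search in Proposition~\ref{prop:batch} should widen the range of Corollary~\ref{cor:tight}, but we have not carried this out.

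\item[Deterministic algorithms:] Our algorithms rely on random landmarks, as do those of~\cite{CCD25}. The deterministic complexity is open.

\item[Other exact problems:] Proposition~\ref{prop:route} does not refer to the path $P$. Can it give tight bounds for other weighted problems, such as distance sensitivity oracles~\cite{MR24c}?
\end{description}

\begin{thebibliography}{MMN$^+$25}\small

\bibitem[AAP93]{AAP93} B. Awerbuch, Y. Azar, and S. Plotkin. Throughput-competitive on-line routing. FOCS 1993.

\bibitem[Ber10]{Ber10} A. Bernstein. A nearly optimal algorithm for approximating replacement paths and $k$ shortest simple paths in general graphs. SODA 2010.

\bibitem[BN19]{BN19} A. Bernstein and D. Nanongkai. Distributed exact weighted all-pairs shortest paths in near-linear time. STOC 2019.

\bibitem[CCD$^+$25]{CCD25} Y.-J. Chang, Y. Chen, D. Dey, G. Mishra, H. T. Nguyen, and B. Sanchez. Optimal distributed replacement paths. arXiv:2502.15378, 2025.

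\bibitem[CF23]{CF23} N. Cao and J. T. Fineman. Parallel exact shortest paths in almost linear work and square root depth. SODA 2023.

\bibitem[CFR21]{CFR21} N. Cao, J. T. Fineman, and K. Russell. Brief announcement: An improved distributed approximate single source shortest paths algorithm. PODC 2021.

\bibitem[CLM26]{CLM26} S. Chechik, G. Lifshitz, and D. Mukhtar. Girth approximations in the CONGEST model. arXiv:2603.27601, 2026.

\bibitem[DHK$^+$12]{DHK12} A. Das Sarma, S. Holzer, L. Kor, A. Korman, D. Nanongkai, G. Pandurangan, D. Peleg, and R. Wattenhofer. Distributed verification and hardness of distributed approximation. SIAM J. Comput., 2012.

\bibitem[FN18]{FN18} S. Forster and D. Nanongkai. A faster distributed single-source shortest paths algorithm. FOCS 2018.

\bibitem[Gha15]{Gha15} M. Ghaffari. Near-optimal scheduling of distributed algorithms. PODC 2015.

\bibitem[GK25]{GK25} A. G\'orkiewicz and A. Karczmarz. On incremental approximate shortest paths in directed graphs. arXiv:2502.10348, 2025.

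\bibitem[HNS17]{HNS17} C.-C. Huang, D. Nanongkai, and T. Saranurak. Distributed exact weighted all-pairs shortest paths in $\tO(n^{5/4})$ rounds. FOCS 2017.

\bibitem[HRG22]{HRG22} B. Haeupler, H. R\"acke, and M. Ghaffari. Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality. STOC 2022.

\bibitem[KS97]{KS97} P. N. Klein and S. Subramanian. A randomized parallel algorithm for single-source shortest paths. J. Algorithms, 1997.

\bibitem[LMR94]{LMR94} F. T. Leighton, B. M. Maggs, and S. B. Rao. Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps. Combinatorica, 1994.

\bibitem[MMN$^+$25]{MMN25} S. McCauley, B. Moseley, A. Niaparast, H. Niaparast, and S. Singh. Incremental approximate single-source shortest paths with predictions. arXiv:2502.08125, 2025.

\bibitem[MPVX15]{MPVX15} G. L. Miller, R. Peng, A. Vladu, and S. C. Xu. Improved parallel algorithms for spanners and hopsets. SPAA 2015.

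\bibitem[MPX13]{MPX13} G. L. Miller, R. Peng, and S. C. Xu. Parallel graph decompositions using random shifts. SPAA 2013.

\bibitem[MR24a]{MR24a} V. Manoharan and V. Ramachandran. Computing replacement paths in the CONGEST model. SIROCCO 2024.

\bibitem[MR24b]{MR24b} V. Manoharan and V. Ramachandran. Improved approximation bounds for minimum weight cycle in the CONGEST model. arXiv:2308.08670; extended abstract in PODC 2024.

\bibitem[MR24c]{MR24c} V. Manoharan and V. Ramachandran. Distributed distance sensitivity oracles. arXiv preprint, 2024.

\bibitem[Nan14]{Nan14} D. Nanongkai. Distributed approximation algorithms for weighted shortest paths. STOC 2014.

\bibitem[Pel00]{Pel00} D. Peleg. \emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM, 2000.

\bibitem[Raz92]{Raz92} A. A. Razborov. On the distributional complexity of disjointness. Theoret. Comput. Sci., 1992.

\bibitem[RHM$^+$23]{RHM23} V. Rozho\v{n}, B. Haeupler, A. Martinsson, C. Grunau, and G. Zuzic. Parallel breadth-first search and exact shortest paths and stronger notions for approximate distances. STOC 2023.

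\bibitem[RZ12]{RZ12} L. Roditty and U. Zwick. Replacement paths and $k$ simple shortest paths in unweighted directed graphs. ACM Trans. Algorithms, 2012.

\bibitem[SSS95]{SSS95} J. P. Schmidt, A. Siegel, and A. Srinivasan. Chernoff--Hoeffding bounds for applications with limited independence. SIAM J. Discrete Math., 1995.

\bibitem[Suu74]{Suu74} J. W. Suurballe. Disjoint paths in a network. Networks, 1974.

\bibitem[UY91]{UY91} J. D. Ullman and M. Yannakakis. High-probability parallel transitive-closure algorithms. SIAM J. Comput., 1991.

\end{thebibliography}
\end{document}
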